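\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title[Classical limit of Bohmian trajectories and velocities]{On the classical limit of Bohmian trajectories and velocities: almost sure convergence and optimal time scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
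\subjclass[2020]{81Q20, 81Q65}
\keywords{Bohmian mechanics, Classical limit, Semiclassical wave packets, Ehrenfest time}

\begin{abstract}
For semiclassical wave packets, including those of Hagedorn, we show that on bounded time intervals almost every Bohmian trajectory converges uniformly, with all its derivatives, to the Newtonian trajectory. If the linearized classical flow grows at most like $e^{\lambda t}$, then up to time $\tau|\log\eps|$ positions converge uniformly in probability for $\tau<1/(2\lambda)$, and velocities for $\tau<1/(4\lambda)$. For general wave packets neither constant can be increased.
\end{abstract}
\maketitle

\section{Introduction}

A Bohmian particle has a trajectory, so one can ask directly whether it obeys Newton's law when Planck's constant is small. The answer depends on what is compared (positions, or also velocities), in which sense (in probability, or for almost every initial position), and for how long. We address these three points for wave functions concentrated near a point of classical phase space.

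In macroscopic units the wave function solves
\begin{equation}\label{eq.schr}
i\eps\,\partial_t\psi^\eps=H^\eps\psi^\eps:=\Big(-\frac{\eps^2}{2}\Delta+V(x)\Big)\psi^\eps ,
\end{equation}
and the position of the particle solves
\begin{equation}\label{eq.bohm}
\dot X^\eps(x_0,t)=\eps\Im\frac{\nabla\psi^\eps}{\psi^\eps}\big(t,X^\eps(x_0,t)\big),\qquad X^\eps(x_0,0)=x_0 .
\end{equation}
The initial position $x_0$ has density $|\psi^\eps(0,\cdot)|^2$. We write $\PP$ and $\EE$ for the corresponding probability and expectation. Initially $\psi^\eps$ is a packet of width $\sqrt\eps$ around the starting point of a Newtonian trajectory with position $a(t)$ and velocity $\eta(t)$.

D\"urr and R\"omer \cite{DR} considered Hagedorn's packets \cite{Hag} in $\R^3$, for a class $G_V$ of smooth bounded potentials. They proved that for fixed $T$ and $\gamma>0$ there is an $R$ such that, for small $\eps$,
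\begin{equation}\label{eq.DR}
\PP\Big(\max_{t\le T}|X^\eps(x_0,t)-a(t)|\le R\sqrt\eps\Big)>1-\gamma .
\end{equation}
They singled out almost sure uniform convergence as the strongest assertion one could aim for. They obtained the analogue of \eqref{eq.DR} for velocities only for Gaussians, the obstacle being the nodes of $\psi^\eps$. Markowich, Paul and Sparber \cite{MPS} treated more general profiles and proved that positions and velocities converge locally in measure as functions of time and rescaled initial position. This gives no rate and allows short bursts of large velocity. Figalli, Klein, Markowich and Sparber \cite{FKMS} proved convergence in measure for WKB states before caustics and showed that it fails in general afterwards. These convergence results concern time intervals that do not grow with $1/\eps$.\footnote{The work of \cite{DR} is continued in the thesis \cite{Roe}, which we have not been able to consult. It may contain the analogue of \eqref{eq.DR} for the velocities of all Hagedorn packets, and we claim no priority for that special case.}

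We first prove the almost sure statement, for positions, velocities and all higher derivatives. It holds in every dimension, for every Schwartz profile, and for potentials which need only be smooth near the classical path.

We then let $T$ grow. If the linearized flow grows like $e^{\lambda t}$, the packet is expected to stay narrow until the Ehrenfest time $|\log\eps|/(2\lambda)$. The usual wave packet approximation is known to hold until $|\log\eps|/(6\lambda)$ \cite{CR,HJ}; see \cite{SVT} for a discussion of both scales. We show that, outside an event of negligible probability and in the mean,
\[
\max_{t\le T}|X^\eps-a|\lesssim\sqrt\eps\,e^{\lambda T},\qquad
\max_{t\le T}|\dot X^\eps-\eta|\lesssim\sqrt\eps\,e^{\lambda T}+\eps^{1-\nu}e^{4\lambda T}
\]
for any $\nu>0$. So positions are classical until the Ehrenfest time and velocities until half of it. The main tool is a bound on the mean quantum force which is insensitive to nodes.

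One would expect the velocities to remain classical as long as the positions do. This is false. We construct a potential for which, at any larger multiple of $|\log\eps|$ than $1/(4\lambda)$, the Bohmian velocity can be arbitrarily far from the classical one with positive probability, although the packet is still narrow.

Section \ref{sec.frame} fixes the setting. Section \ref{sec.traj} contains the convergence theorems and Section \ref{sec.sharp} the question of optimality. The proofs are in Section \ref{sec.proof}.

\section{Mathematical framework}\label{sec.frame}

Let $\Omega\subseteq\R^d$ be open and $V\in C^\infty(\Omega,\R)$. Let $H^\eps$ be any self-adjoint extension in $L^2(\Omega)$ of $-\frac{\eps^2}2\Delta+V$ on $C_c^\infty(\Omega)$. Let $I=[0,T]$ or $I=[0,\infty)$, and let $(a,\eta)$ be a solution of $\dot a=\eta$, $\dot\eta=-\nabla V(a)$ on $I$. We write $M(t,s)$ for the propagator of the linearized equation
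\begin{equation}\label{eq.lin}
\dot q=p,\qquad \dot p=-V''(a(t))\,q .
\end{equation}

\begin{defi}
The orbit is \emph{regular with growth rate} $\lambda>0$ if there are $r>0$ and $K<\infty$ such that for all $s\le t$ in $I$ we have $\|M(t,s)\|\le Ke^{\lambda(t-s)}$, the ball $|x-a(t)|\le3r$ lies in $\Omega$, and on this ball
\[
|\partial^\alpha V|\le C\quad(|\alpha|=2,3),\qquad |\partial^\alpha V|\le C_\alpha(1+t)^{C_\alpha}\quad(|\alpha|\ge4).
\]
\end{defi}

On a compact interval every orbit in $\Omega$ is regular, with any $\lambda$. This includes collision-free orbits of Coulomb systems. The class $G_V$ of \cite{DR} consists of smooth potentials on $\R^3$ which have bounded derivatives up to order four and map the Schwartz space $\cS$ into itself. All their derivatives are polynomially bounded and $|a(t)|\le C(1+t)$, so every orbit is regular on $[0,\infty)$ for some $\lambda$.

Put $h=\sqrt\eps$ and $S(t)=\int_0^t(\frac12|\eta|^2-V(a))\,ds$, and define the unitary maps
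\[
(\cT_tf)(x)=\eps^{-d/4}e^{\frac i\eps(S(t)+\eta(t)\cdot(x-a(t)))}f\Big(\frac{x-a(t)}h\Big).
\]
Let $V_3(t,x)$ be the remainder of the second order Taylor expansion of $V(a(t)+x)$ at $x=0$, and let $H_2(t)=-\frac12\Delta+\frac12\,y\cdot V''(a(t))y$. A direct computation gives
\begin{equation}\label{eq.conj}
(i\eps\partial_t-H^\eps)\cT_tf=\eps\,\cT_t\big(i\partial_t-H_2(t)-h^{-2}V_3(t,hy)\big)f .
\end{equation}

Fix a smooth cutoff $0\le\chi\le1$ with $\chi(x)=1$ for $|x|\le1$ and $\chi(x)=0$ for $|x|\ge2$. A \emph{profile} is a function $\phi\in\cS(\R^d)$ with $\|\phi\|=1$. Throughout, $\|\cdot\|$ is the $L^2$ norm for functions and the operator norm for matrices. If $\Omega=\R^d$ and $V\cS\subset\cS$, we take
\[
\psi^\eps(0)=\cT_0\phi .
\]
Otherwise we multiply this function by $\chi((x-a(0))/r)$ and normalize it. Hagedorn's packets are the case where $\phi$ is a generalized Hermite function. In both situations $\psi^\eps(0)$ lies in the domain of every power of $H^\eps$. By elliptic regularity $\psi^\eps$ is therefore smooth on $\R\times\Omega$, and $X^\eps$ denotes the maximal solution of \eqref{eq.bohm} in the set where $\psi^\eps\neq0$.

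Dropping $V_3$ in \eqref{eq.conj} leads to the $\eps$-independent system
\begin{equation}\label{eq.limit}
i\partial_tu^0=H_2(t)u^0,\quad u^0(0)=\phi,\qquad
\dot Y^0(y,t)=\Im\frac{\nabla u^0}{u^0}\big(t,Y^0(y,t)\big),\quad Y^0(y,0)=y .
\end{equation}
We also use Hagedorn's matrices, defined by $\dot A=iB$, $\dot B=iV''(a(t))A$ and $A(0)=B(0)=1$. The matrix $A$ is invertible, and
\begin{equation}\label{eq.Z}
Z:=BA^{-1}\ \text{ is symmetric},\qquad \Re Z=(AA^*)^{-1}>0,
\end{equation}
see \cite{Hag}.

Constants never depend on $\eps$ or on $t$, and $\eps$ is always small. We write $O(\eps^\infty)$ for a quantity which is $O(\eps^m)$ for every $m$.

\section{Bohmian trajectories of semiclassical wave packets}\label{sec.traj}

An almost sure statement requires the initial positions for different $\eps$ to be defined on one probability space. The natural choice is $x_0=a(0)+\sqrt\eps\,y$, where $y$ has density $|\phi|^2$.

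\begin{thm}\label{thm.as}
Let $I=[0,T]$ and let $\phi$ be any profile. For $|\phi|^2$-almost every $y$ the trajectory $Y^0(y,\cdot)$ exists on $[0,T]$. For every such $y$ there is an $\eps_0(y)>0$ such that for all $\eps<\eps_0(y)$ the Bohmian trajectory starting at $a(0)+\sqrt\eps\,y$ exists on $[0,T]$, and for every $k\ge0$
\[
\big\|X^\eps(a(0)+\sqrt\eps\,y,\cdot)-a-\sqrt\eps\,Y^0(y,\cdot)\big\|_{C^k([0,T])}\le C_k(y)\,\eps .
\]
In particular, almost every Bohmian trajectory converges uniformly to the Newtonian one, together with all its derivatives.
\end{thm}

For long times we measure the deviation of the velocity by
\[
\cN_T:=|\dot X^\eps(0)-\eta(0)|+\int_0^T|\ddot X^\eps(t)-\ddot a(t)|\,dt\ \ge\ \max_{t\le T}|\dot X^\eps(t)-\eta(t)| .
\]

\begin{thm}\label{thm.long}
Let the orbit be regular with growth rate $\lambda$ and let $\phi$ be any profile. Let $0<\tau<1/(2\lambda)$, $0<\nu\le\frac12-\lambda\tau$ and $I_\eps=I\cap[0,\tau|\log\eps|]$. Let $G^\eps$ be the event that $X^\eps$ exists on $I_\eps$ and satisfies $|X^\eps-a|<r$ there. Then $\PP(G^\eps)=1-O(\eps^\infty)$, and for all $T\in I_\eps$ and $m\ge1$
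\begin{align}
\EE\Big[\max_{t\le T}|X^\eps(t)-a(t)|^m;\,G^\eps\Big]&\le C_m\big(\sqrt\eps\,e^{\lambda T}\big)^m,\label{eq.pos}\\
\EE\big[\cN_T;\,G^\eps\big]&\le C\big(\sqrt\eps\,e^{\lambda T}+\eps^{1-\nu}e^{4\lambda T}\big).\label{eq.vel}
\end{align}
\end{thm}

For fixed $T$, Markov's inequality gives \eqref{eq.DR} and its analogue for velocities, for all Hagedorn packets. For growing $T$ it gives the following.

\begin{cor}\label{cor}
Let $I=[0,\infty)$ and $T=\tau|\log\eps|$. If $\tau<1/(2\lambda)$, then $\max_{t\le T}|X^\eps-a|\to0$ in probability. If $\tau<1/(4\lambda)$, then also $\cN_T\to0$, and hence $\max_{t\le T}|\dot X^\eps-\eta|\to0$, in probability.
\end{cor}

The proof of \eqref{eq.vel} starts from Bohm's second order equation \cite{Bohm},
\begin{equation}\label{eq.newton}
\ddot X^\eps=-\nabla V(X^\eps)-\eps^2\,\nabla\cQ[\psi^\eps](X^\eps),\qquad \cQ[f]:=-\frac{\Delta|f|}{2|f|}.
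\end{equation}
The quantum force is singular at nodes. In \cite{MPS} it was shown to be integrable after a cutoff in the velocity. The next lemma shows that no cutoff is needed.

\begin{lem}\label{lem.force}
For every $d\ge1$ and every $f\in\cS(\R^d)$,
\[
\int_{\{f\ne0\}}|f|^2\,\big|\nabla\cQ[f]\big|\,dx\le6\,\|f\|\,\|\nabla\Delta f\| .
\]
\end{lem}

The left side depends only on $|f|$, so we may remove any smooth phase from $f$ before applying the lemma. We shall remove a quadratic phase. This is in line with the picture, developed in \cite{SVT}, of a stretched packet as a WKB state. To estimate what is left we associate with each real solution $\zeta=(q,p)$ of \eqref{eq.lin} the operator
\[
L_\zeta(t)=-i\,q(t)\cdot\nabla-p(t)\cdot y .
\]
We also put
\[
w(t,y)=\chi(hy/r)\,(\cT_t^{-1}\psi^\eps(t))(y),\qquad \kappa(t)=\eps^{1/2-\nu}e^{2\lambda t}.
\]

\begin{lem}\label{lem.mom}
Under the assumptions of Theorem \ref{thm.long} there is a function $u$ such that $w(t)-u(t)=O(\eps^\infty)$ in every Schwartz seminorm, uniformly for $t\in I_\eps$, and such that for all solutions $\zeta_1,\dots,\zeta_m$ of \eqref{eq.lin}
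\begin{equation}\label{eq.L}
\|L_{\zeta_1}(t)\cdots L_{\zeta_m}(t)u(t)\|\le C_m\prod_{j=1}^m\big(|\zeta_j(0)|+\kappa(t)|\zeta_j(t)|\big).
\end{equation}
Moreover,
\begin{equation}\label{eq.mom}
\|y^\alpha\partial^\beta u(t)\|+\|y^\alpha\partial^\beta w(t)\|\le C_{\alpha\beta}\,e^{(|\alpha|+|\beta|)\lambda t}.
\end{equation}
If $I$ is compact, then $w-u^0=O(h)$ in every Schwartz seminorm, uniformly on $I$.
\end{lem}

Removing the phase is of no use when the packet passes through a focus, where $Z$ is large. The last lemma says that such times are rare.

\begin{lem}\label{lem.focus}
For a regular orbit there is a $C$ such that for every interval $J\subset I$ of length at most one and every $N>0$,
\[
\big|\{t\in J:\ 1+\|Z(t)\|\ge N\}\big|\le C/N .
\]
\end{lem}

\begin{rem}
Lemma \ref{lem.force} also sharpens the result of \cite{FKMS} for WKB data. In their setting $\psi^\eps=b^\eps e^{iS/\eps}$ before the caustic, with $S$ real and $b^\eps$ bounded in $H^3$ uniformly in $\eps$. So the quantum force in \eqref{eq.newton} has mean $O(\eps^2)$. Since $V''$ is bounded there, Gronwall's lemma shows that the Bohmian trajectory and the Newtonian one with the same initial position and velocity have expected $C^1$ distance $O(\eps^2)$.
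\end{rem}

\section{Can the time scales be improved?}\label{sec.sharp}

For positions the answer is easily seen to be no. Take $V(x)=-|x|^2/2$, $a\equiv0$ and the standard Gaussian profile. Then $\lambda=1$ and $X^\eps(\sqrt\eps\,y,t)=\sqrt{\eps\cosh2t}\;y$. Hence \eqref{eq.pos} has the right order, and convergence fails at time $\frac12|\log\eps|$.

For velocities the obstruction is a nonlinear effect. A packet of width $\sigma\approx\sqrt\eps\,e^{\lambda t}$ is slightly bent in phase space. When it passes through a focus it forms a fold caustic with about $\sigma^3/\eps$ interference fringes. A typical particle crosses these, and each crossing changes its velocity by an amount of order $\sigma$. The total $\sigma^4/\eps$ is the second term in \eqref{eq.vel}. If the two interfering waves have almost the same amplitude, the particle crosses fewer fringes, but it has to cross the dark ones very fast. The following theorem makes this rigorous.

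\begin{thm}\label{thm.sharp}
Let $d\ge2$. There exist a potential $V\in C^\infty(\R^d)$ whose derivatives of every order $\ge2$ are bounded, an orbit which is regular on $[0,\infty)$ with $\lambda=1$, a Gaussian profile $\phi_0$ and a profile $\phi_1$ with the following property. For every $\tau\in(\frac14,\frac13)$ there are $\gamma>0$ and $\eps_n\to0$ such that for large $n$, with $\eps=\eps_n$ and $T=\tau|\log\eps|$, each of the following events has probability at least $\gamma$:
\begin{enumerate}
\item[(i)] $\cN_T\ge\gamma\,\eps e^{4T}=\gamma\,\eps^{1-4\tau}$, for the profile $\phi_0$;
\item[(ii)] $\max_{t\le T}|\dot X^\eps-\eta|\ge\gamma n$, for the profile $\phi_1$;
\item[(iii)] $\max_{t\le T}|\dot X^\eps-\eta|\ge\gamma n$, for the profile $\phi_0$, provided that $\tau>\frac3{10}$.
\end{enumerate}
\end{thm}

By (i), the bound \eqref{eq.vel} is optimal up to the factor $\eps^{-\nu}$, already for Hagedorn's ground state. By (ii), the constant $1/(4\lambda)$ in Corollary \ref{cor} is optimal for the uniform convergence of velocities. By (iii), even Gaussian data can lose classical velocities well before the Ehrenfest time.

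Some questions remain open. If one admits only Hagedorn packets and asks only for uniform convergence of velocities, we locate the critical constant only between $1/(4\lambda)$ and $3/(10\lambda)$. The potential in Theorem \ref{thm.sharp} is unbounded, so it is not in $G_V$. Finally, on logarithmic time scales we get almost sure convergence only along sequences such as $\eps=2^{-n}$, from Theorem \ref{thm.long} and the Borel--Cantelli lemma.

\section{Proofs}\label{sec.proof}

\subsection{Proof of Theorem \ref{thm.long}}\label{sub.long}

As in \cite{TT}, we estimate expected total variations along trajectories. Let $t_*$ be the first time at which the trajectory ceases to exist or satisfies $|X^\eps-a|\ge r$. Put $Y=(X^\eps-a)/h$. For $t<t_*$ we have $\dot Y=v(t,Y)$ with $v=\Im(\nabla w/w)$. By the continuity equation (cf.\ \cite[Lemma 1]{TT}), every measurable $F\ge0$ satisfies
\begin{equation}\label{eq.equiv}
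\EE\big[F(Y(t));\,t<t_*\big]\le\int F(y)\,|w(t,y)|^2\,dy .
\end{equation}

\emph{Positions.} We have $\frac d{dt}\log|w(t,Y(t))|=-\frac12\dv v$ and $|w|^2|\dv v|\le|w||\Delta w|+|\nabla w|^2$. By \eqref{eq.equiv} and \eqref{eq.mom}, the variation of $\log|w(t,Y(t))|$ on $I_\eps\cap[0,t_*)$ has finite expectation. So almost no trajectory approaches a node during this interval. Since $|w|^2|v|\le|w||\nabla w|$, we also get
\[
\EE\Big[\sup_{t\le T,\ t<t_*}|Y(t)|^m;\ t_*>0\Big]\le\int|y|^m|w(0)|^2dy+m\int_0^T\big\||y|^{m-1}w\big\|\,\|\nabla w\|\,dt\le C_me^{m\lambda T}.
\]
The trajectory starts outside the ball of radius $r$ with probability $O(\eps^\infty)$. By the last bound it reaches the boundary of the moving ball during $I_\eps$ with probability at most $C_m\eps^{m(1/2-\lambda\tau)}$, for every $m$. Hence $\PP(G^\eps)=1-O(\eps^\infty)$, and \eqref{eq.pos} follows.

\emph{Velocities.} For $t<t_*$ equation \eqref{eq.newton} reads $\ddot X^\eps+\nabla V(X^\eps)=-h\nabla\cQ[w](Y)$. Hence
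\begin{equation}\label{eq.meanforce}
\EE\big[|\ddot X^\eps+\nabla V(X^\eps)|;\,G^\eps\big]\le h\,\mathcal F(t),\qquad \mathcal F(t):=\int|w|^2|\nabla\cQ[w]|\,dy .
\end{equation}
Lemma \ref{lem.force} and \eqref{eq.mom} give $\mathcal F(t)\le Ce^{3\lambda t}$.

For a second bound, fix $t$ with $\|Z(t)\|\le e^{2\lambda t}$ and apply Lemma \ref{lem.force} to $f=e^{\frac i2y\cdot\Im Z(t)y}w(t)$. For a coordinate vector $e_j$ put $c_j=A(t)^{-1}e_j$ and $\zeta_j(s)=\Re\big(A(s)c_j,\,iB(s)c_j\big)$. This is a solution of \eqref{eq.lin}. By \eqref{eq.Z},
\[
\zeta_j(t)=(e_j,-\Im Z(t)e_j),\qquad |\zeta_j(0)|=|c_j|\le\|Z(t)\|^{1/2}.
\]
Applying $-i\partial_j$ to $f$ amounts to applying $L_{\zeta_j}(t)$ to $w$. The coefficients of these operators are at most powers of $1/\eps$, so we may replace $w$ by $u$ at the cost of $O(\eps^\infty)$ and use \eqref{eq.L}. Together with the first bound this yields, for all $t\in I_\eps$,
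\[
\mathcal F(t)\le C\min\big\{e^{\lambda t},\ \|Z(t)\|^{1/2}+\kappa(t)(1+\|Z(t)\|)\big\}^3 .
\]
Let $J\subset I_\eps$ be an interval of length at most one with right endpoint $t_1$. Put $\Lambda=e^{\lambda t_1}$ and $\kappa_1=\kappa(t_1)$. By Lemma \ref{lem.focus} and the layer cake formula,
\[
\int_J\mathcal F\,dt\le C\int_0^\Lambda\xi^2\Big(\frac1{\xi^2}+\frac{\kappa_1}\xi\Big)d\xi\le C(\Lambda+\kappa_1\Lambda^2).
\]
Summing over such intervals, we find
\[
h\int_0^T\mathcal F\,dt\le C\big(he^{\lambda T}+\eps^{1-\nu}e^{4\lambda T}\big).
\]
Finally, $|\nabla V(X^\eps)-\nabla V(a)|\le C|X^\eps-a|$ on $G^\eps$, and $\EE[|\dot X^\eps(0)-\eta(0)|;G^\eps]\le h\|\nabla w(0)\|\le Ch$. Together with \eqref{eq.pos} and \eqref{eq.meanforce} this proves \eqref{eq.vel}.\qed

\subsection{Proof of Theorem \ref{thm.as}}

The function $u^0(t)$ stays in a bounded subset of $\cS$ for $t\in[0,T]$. As in Subsection \ref{sub.long}, the variations of $\log|u^0(t,Y^0)|$ and of $|Y^0|$ up to time $T$, or up to the end of the existence interval, have finite expectation. So $Y^0(y,\cdot)$ exists on $[0,T]$ for $|\phi|^2$-almost every $y$.

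Fix such a $y$. The graph of $Y^0(y,\cdot)$ is a compact set on which $u^0\ne0$. Choose a compact neighborhood $\mathcal K$ of it in $[0,T]\times\R^d$ on which $u^0\neq0$. By Lemma \ref{lem.mom}, all spatial derivatives of $w-u^0$ are $O(h)$. For small $\eps$, equation \eqref{eq.conj} gives $i\partial_tw=(H_2+h^{-2}V_3(t,hy))w$ on $\mathcal K$, and $h^{-2}V_3(t,hy)$ is $O(h)$ in every $C^k(\mathcal K)$. Hence $w-u^0=O(h)$ in every $C^k(\mathcal K)$.

For small $\eps$ it follows that $w\neq0$ on $\mathcal K$, and that the fields $\Im(\nabla w/w)$ and $\Im(\nabla u^0/u^0)$ differ by $O(h)$ in $C^k(\mathcal K)$. By Gronwall's lemma, the graph of the integral curve $Y$ of the first field starting at $y$ stays in $\mathcal K$ up to time $T$, and $|Y-Y^0|\le Ch$. Differentiating the two equations gives $\|Y-Y^0\|_{C^k}\le C_kh$. Since $X^\eps=a+hY$, the theorem follows.\qed

\subsection{Proofs of the lemmas}\label{sub.lem}

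\begin{proof}[Proof of Lemma \ref{lem.force}]
Where $f\ne0$, write $\nabla f/f=o+iv$ with real vectors $o$ and $v$. Then $|f||o|\le|\nabla f|$ and $|f||v|\le|\nabla f|$, and
\[
-2\cQ[f]=\Re\frac{\Delta f}f+|v|^2,\qquad \partial_jv_k=\Im\frac{\partial_j\partial_kf}f-o_jv_k-o_kv_j .
\]
Let $|D^2f|$ denote the Hilbert--Schmidt norm of the Hessian. Differentiating the first identity and inserting the second, we get
\begin{equation}\label{eq.ptw}
2|f|^2|\nabla\cQ[f]|\le|f||\nabla\Delta f|+|\nabla f||\Delta f|+2|\nabla f||D^2f|+4|\nabla f|\,|f||v|^2 .
\end{equation}

Only the last term is singular. It is controlled by the term which is discarded in the proof of Kato's inequality \cite{Kato}. Let $f_\delta=(|f|^2+\delta^2)^{1/2}$. Then $|\nabla f_\delta|\le|\nabla f|$ and
\[
\Delta f_\delta=\frac{|\nabla f|^2-|\nabla f_\delta|^2+\Re(\bar f\Delta f)}{f_\delta}\ge\frac{|f|^2|v|^2}{f_\delta}\,\mathbf 1_{\{f\ne0\}}-|\Delta f| .
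\]
Multiply by $|\nabla f|$, which lies in $H^1$ and has gradient bounded by $|D^2f|$. Integrate by parts and let $\delta\downarrow0$. By monotone convergence,
\[
\int_{\{f\neq0\}}|\nabla f|\,|f||v|^2\le\int|\nabla f|\big(|D^2f|+|\Delta f|\big)\le2\|\nabla f\|\,\|\Delta f\|,
\]
where we used $\|D^2f\|=\|\Delta f\|$. So the integral of the right side of \eqref{eq.ptw} is at most $\|f\|\|\nabla\Delta f\|+11\|\nabla f\|\|\Delta f\|$. By H\"older's inequality in Fourier space, $\|\nabla f\|\|\Delta f\|\le\|f\|\|\nabla\Delta f\|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.mom}]
Put $\rho(t)=\eps^{-\nu/2}e^{\lambda t}$, so that $h\rho\le\eps^{\nu/2}$ on $I_\eps$. Define
\[
R(t,y)=h^{-2}V_3(t,hy)\,\chi(y/\rho(t)).
\]
Regularity of the orbit implies
\begin{equation}\label{eq.R}
|\partial^\alpha R(t,y)|\le C_\alpha\,h\,\rho(t)^{3-|\alpha|}\qquad\text{for all }\alpha .
\end{equation}
Here the factors $(1+t)^{C}$ coming from derivatives of $V$ of order $j\ge4$ are absorbed by $(h\rho)^{j-3}$. Let $u$ solve
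\begin{equation}\label{eq.u}
i\partial_tu=(H_2(t)+R(t,y))u,\qquad u(0)=\phi .
\end{equation}
Since $R$ is smooth and compactly supported in $y$, this equation has a unitary propagator which preserves $\cS$.

\emph{Moments.} Put $[\zeta]_t=|\zeta(0)|+h\int_0^t\rho(s)^2|\zeta(s)|\,ds$. We show by induction on $m$ that
\begin{equation}\label{eq.ind}
\|L_{\zeta_1}(t)\cdots L_{\zeta_m}(t)u(t)\|\le C_m\prod_j[\zeta_j]_t .
\end{equation}
The case $m=0$ is unitarity. By \eqref{eq.lin}, each $L_\zeta$ commutes with $i\partial_t-H_2$. The commutator of $L_\zeta$ with a function $F$ is the function $-iq\cdot\nabla F$. Therefore
\[
(i\partial_t-H_2-R)\,L_{\zeta_1}\cdots L_{\zeta_m}u=\sum_{\emptyset\ne E\subseteq\{1,\dots,m\}}\Big(\prod_{j\in E}(-iq_j\cdot\nabla)R\Big)\prod_{j\notin E}L_{\zeta_j}\,u,
\]
where the last product keeps the original order. Choose $j_0\in E$. By \eqref{eq.R} and $|\zeta_j(s)|\le K\rho(s)|\zeta_j(0)|$, the function in parentheses is bounded at time $s$ by
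\[
Ch\rho(s)^2|\zeta_{j_0}(s)|\prod_{j\in E\setminus\{j_0\}}|\zeta_j(0)| .
\]
Duhamel's formula and the induction hypothesis now give \eqref{eq.ind}.

Since $M(t,s)$ is symplectic, its inverse has the same norm. So $|\zeta(s)|\le Ke^{\lambda(t-s)}|\zeta(t)|$ for $s\le t$, and $[\zeta]_t\le|\zeta(0)|+C\kappa(t)|\zeta(t)|$. This proves \eqref{eq.L}. Taking coordinate vectors for the $\zeta_j(t)$ and using $\kappa(t)\le e^{\lambda t}$, we obtain \eqref{eq.mom} for $u$. Since $e^{\lambda t}/\rho=\eps^{\nu/2}$, it follows that
\begin{equation}\label{eq.tail}
\|y^\alpha\partial^\beta u(t)\|_{L^2(|y|\ge\rho(t)/2)}=O(\eps^\infty).
\end{equation}

\emph{Comparison with $\psi^\eps$.} Let $\tilde\psi(t)=\cT_t[\chi(2y/\rho)u(t)]\in C_c^\infty(\Omega)$. On the support of $\chi(2y/\rho)$ the cutoff in $R$ equals one. The pair $(\dot a,\dot\eta)$ solves \eqref{eq.lin} and the classical energy is conserved. Hence $\eta$, and $V$ with all its derivatives on the ball $|x-a(t)|\le3r$, are bounded by powers of $1/\eps$ on $I_\eps$. From \eqref{eq.conj} and \eqref{eq.tail} we conclude that, for every $k$,
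\[
\|(H^\eps)^k(i\eps\partial_t-H^\eps)\tilde\psi\|=O(\eps^\infty),\qquad\|(H^\eps)^k(\psi^\eps(0)-\tilde\psi(0))\|=O(\eps^\infty).
\]
Duhamel's formula gives $\|(H^\eps)^k(\psi^\eps-\tilde\psi)\|=O(\eps^\infty)$ on $I_\eps$. Interior elliptic estimates lose only powers of $1/\eps$, so every Sobolev norm of $\psi^\eps-\tilde\psi$ on the ball $|x-a(t)|\le2r$ is $O(\eps^\infty)$. Together with \eqref{eq.tail} this shows that $w-u=O(\eps^\infty)$ in $\cS$. It also gives \eqref{eq.mom} for $w$.

If $I$ is compact, then $|\partial^\alpha R|\le C_\alpha h(1+|y|)^3$, so $(i\partial_t-H_2)(u-u^0)=Ru$ is $O(h)$ in $\cS$. The propagator of $H_2$ is bounded on $\cS$, uniformly on $I$. Hence $u-u^0=O(h)$ in $\cS$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.focus}]
It suffices to show that $|\{t\in J:\|Z\|\ge N\}|\le C/N$ for $N\ge1$. We use a winding number, as in the theory of the Maslov index. By \eqref{eq.Z}, $\|(N+Z)^{-1}\|\le1/N$, and the eigenvalues of $N+Z$ have positive real part. Let $\theta_N(t)$ be a continuous argument of
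\[
\det(NA+B)=\det(N+Z)\det A .
\]
The first factor on the right has a continuous argument bounded by $\pi d/2$. So the increments of $\theta_N$ and $\theta_1$ over $J$ differ by at most $2\pi d$.

Put $P=Z(N+Z)^{-1}=1-N(N+Z)^{-1}$, so that $\|P\|\le2$. The equations for $A$ and $B$ give
\[
\dot\theta_N=\Re\tr\big[(NZ+V''(a))(N+Z)^{-1}\big]=N\Re\tr P+O(1).
\]
In particular $|\dot\theta_1|\le C$, so the increment of $\theta_N$ over $J$ is bounded independently of $N$. For $f=(N+Z)g$ we have
\[
\Re\langle f,Pf\rangle=N\Re\langle g,Zg\rangle+|Zg|^2\ge|Pf|^2 .
\]
Thus $\Re\tr P\ge\|P\|^2$. If $\|Z\|\ge N$, choose a unit vector $g$ with $|Zg|\ge N$; then $|Pf|/|f|\ge|Zg|/(N+|Zg|)\ge\frac12$. Hence $\dot\theta_N\ge\frac N4\mathbf 1_{\{\|Z\|\ge N\}}-C$. Integrating over $J$ proves the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm.sharp}}

It suffices to treat $d=2$. Further free coordinates with Gaussian profiles decouple from \eqref{eq.schr} and \eqref{eq.bohm}. We write points of $\R^2$ as $(x,z)$. The coordinate $z$ serves as a clock which produces a time dependent potential for $x$. The symbols $\lesssim$, $\gtrsim$, $\asymp$ denote inequalities up to constants independent of $n$.

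\smallskip
\emph{Step 1. The potential.} Choose $q\in C^\infty(\R)$ such that $q(t+8)=-e^8q(t)$, $q(t)=t-4$ on $[1,7]$, and $q$ has no zeros outside $4+8\mathbb Z$. Then $\omega=-\ddot q/q$ is smooth and $8$-periodic, and it vanishes on $[1,7]$. By Floquet theory, the equation $\ddot q+\omega q=0$ has a second solution $\tilde q$ with $\tilde q(t+8)=-e^{-8}\tilde q(t)$ and $q\dot{\tilde q}-\dot q\tilde q=1$. Put $T_n=4+16\,n!$. For $|s|\le3$ we have $\omega(T_n+s)=0$ and $q(T_n+s)=e^{T_n-4}s$.

Shortly before each time $T_n$ we insert an aberration. Let $\chi_1$ be smooth, with $\chi_1(s)=0$ for $s\le-2$ and $\chi_1(s)=1$ for $s\ge-1$. For $s\in[-3,-1]$ and small $p$ put
\[
k_n(p)=p+p^2/n,\qquad \Xi_n(s,p)=(1-\chi_1(s))\,s\,k_n(p)+\chi_1(s)(sp-p^2).
\]
Since $\Xi_n=sp+O(p^2)$, the map $\Xi_n(s,\cdot)$ is a diffeomorphism near $0$, uniformly in $s$ and $n$. For $|x|\le2r_1$, with $r_1$ small, define $W_n(s,x)$ by
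\[
W_n(s,0)=0,\qquad(\partial_xW_n)(s,\Xi_n(s,p))=-\partial_s^2\Xi_n(s,p).
\]
Then $W_n=O(x^3)$, and $W_n$ extends smoothly by zero to $s\notin[-2,-1]$. The function
\[
W(t,x)=\chi(x/r_1)\Big(\tfrac12\omega(t)x^2+\sum_{n\ge1}W_n(t-T_n,x)\Big)
\]
is bounded with all its derivatives. Let
\[
V(x,z)=-\tfrac12z^2+W(\log z,x)\qquad(z\ge\tfrac14),
\]
with the second term cut off smoothly so that it vanishes for $z\le\frac18$. Then $a(t)=\eta(t)=(0,e^t)$ is an orbit, and $V''(a(t))=\operatorname{diag}(\omega(t),-1)$. So the orbit is regular with $\lambda=1$.

Fix $\tau\in(\frac14,\frac13)$ and define $\eps=\eps_n$ by $\tau|\log\eps|=T_n+1$. Put
\[
c=1/n,\qquad\sigma=he^{T_n-4}=e^{-5}\eps^{1/2-\tau}.
\]
We shall often use that
\begin{equation}\label{eq.scales}
\eps/\sigma^4\ \text{ and }\ \sigma^2\eps^{-1/3}\ \text{ are bounded by positive powers of }\eps,\qquad c^{-1},\ e^{T_{n-1}}=\eps^{-o(1)}.
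\end{equation}

\smallskip
\emph{Step 2. The wave function of the first coordinate.} Let $b_0(y)=\pi^{-1/4}e^{-y^2/2}$. Let $b_1\in C_c^\infty(\R)$ be real, normalized, and equal to a positive constant on $[-2,2]$. Let $b$ be either of them. The equation $i\partial_tf=\frac12(-\partial_y^2+\omega y^2)f$ has a solution which, whenever $q(t)\neq0$, equals
\begin{equation}\label{eq.lens}
|q|^{-1/2}\,e^{i\dot qy^2/(2q)}\,\big(e^{i\frac{\tilde q}{2q}\partial^2}b\big)(y/q)
\end{equation}
up to a factor of modulus one independent of $y$. Indeed, the unitary operator applied to $b$ in \eqref{eq.lens} implements the fundamental matrix $\left(\begin{smallmatrix}q&\tilde q\\ \dot q&\dot{\tilde q}\end{smallmatrix}\right)$, and the propagator of a quadratic Hamiltonian is determined up to a phase by its linear flow \cite[Ch.~4]{Fol}. For $b=b_j$ we define
\[
\phi_j(y_1,y_2)=f(0,y_1)\,\pi^{-1/4}e^{-(1-i)y_2^2/2}.
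\]
The profile $\phi_0$ is a Gaussian.

The moment estimates in the proof of Lemma \ref{lem.mom} do not use that the potential is time independent. We apply them in one dimension to $W$, the orbit $a\equiv0$ and the profile $f(0)$. This gives a solution $u$ of \eqref{eq.u}, which we consider on $[-1,T_n+1]$. Put $u^\eps(t,x)=h^{-1/2}u(t,x/h)$. By \eqref{eq.tail}, $u^\eps$ solves the Schr\"odinger equation with potential $W$ up to $O(\eps^\infty)$. By \eqref{eq.u} and \eqref{eq.mom},
\begin{equation}\label{eq.dt}
\|\partial_tu^\eps\|\le Ce^{2t},\qquad\|\partial_t^2u^\eps\|\le Ce^{4t}.
\end{equation}

Choose $r_2\le\frac18$ so small that $|\Xi_n|\le r_1$ for $|p|\le2r_2$, and define
\begin{gather*}
\beta(p)=\sigma^{-1/2}\,b\big(k_n(p)/\sigma\big)\,k_n'(p)^{1/2}\,\chi(p/r_2),\\
U(s,x)=(2\pi\eps)^{-1/2}\int\beta(p)\,e^{\frac i\eps(xp+p^3/3-sp^2/2)}\,dp .
\end{gather*}
The functions $\sigma^{1/2}\beta(\sigma\,\cdot)$ are bounded in $\cS$. The function $U$ solves the free Schr\"odinger equation; it is a truncated form of the Airy packet of \cite{BB}. We claim that, up to a constant phase,
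\begin{equation}\label{eq.1d}
\|u^\eps(T_n+s)-U(s)\|\le C\sigma^2\qquad(|s|\le1).
\end{equation}

Up to time $T_n-3$ the term $R$ in \eqref{eq.u} is present only during the earlier aberrations, so $\|u-f\|\le Che^{3T_{n-1}}$. At $t=T_n-3$ we have $\tilde q/q=O(\eps/\sigma^2)$. Both errors are $O(\sigma^2)$ by \eqref{eq.scales}. Thus \eqref{eq.lens} shows that at $s=-3$, up to a phase and an error $O(\sigma^2)$,
\[
u^\eps(T_n+s,x)=|\sigma s|^{-1/2}e^{ix^2/(2\eps s)}\,b\big(x/(\sigma s)\big).
\]
Up to $O(\eps^\infty)$ this is the value at $s=-3$ of the WKB state $\alpha e^{i\Theta/\eps}$ defined for $s\in[-3,-1]$ by
\[
\alpha(s,\Xi_n)=\beta(p)\,|\partial_p\Xi_n|^{-1/2},\qquad(\partial_x\Theta)(s,\Xi_n)=\partial_s\Xi_n,\qquad\Theta(s,0)=0 .
\]
By the definition of $W_n$, the phase $\Theta$ solves the Hamilton--Jacobi equation and $\alpha$ solves the transport equation. The residual in Schr\"odinger's equation is therefore $\frac{\eps^2}2\partial_x^2\alpha\;e^{i\Theta/\eps}$. It produces an error $O(\eps/\sigma^2)$ in $L^2$.

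At $s=-1$ the phase of $U$ is stationary exactly when $x=-p-p^2=\Xi_n(-1,p)$, and its second derivative is $1+2p=|\partial_p\Xi_n|\in[\frac12,\frac32]$. Rescale $x$ and $p$ by $\sigma$. The large parameter is then $\sigma^2/\eps$, and the amplitude is bounded in $\cS$. Stationary phase \cite[Thms.~7.7.1, 7.7.5]{Hor}, applied with a partition of unity in $p/\sigma$, gives $U(-1)=e^{i\pi/4}\alpha e^{i\Theta/\eps}$ with an error $O(\eps\sigma^{-5/2}(1+|x|/\sigma)^{-1})$. This is $O(\eps/\sigma^2)$ in $L^2$. For $|s|\le1$ both $u^\eps$ and $U$ evolve freely, and \eqref{eq.1d} follows.

\smallskip
\emph{Step 3. The clock.} Write $\psi^\eps=e^{iz^2/(2\eps)}e^{-t/2}\mathcal A(t,x,\xi)$ with $\xi=ze^{-t}$. For $\xi\ge\frac14$, equation \eqref{eq.schr} becomes
\[
i\eps\partial_t\mathcal A=\Big(-\frac{\eps^2}2\partial_x^2-\frac{\eps^2}2e^{-2t}\partial_\xi^2+W(t+\log\xi,x)\Big)\mathcal A .
\]
Up to a constant phase, $\mathcal A(0)=g(0,\xi)u^\eps(0,x)$ with $g(0,\xi)=(\pi\eps)^{-1/4}e^{-(\xi-1)^2/(2\eps)}$. Let $g$ solve $i\partial_tg=-\frac\eps2e^{-2t}\partial_\xi^2g$. It is a Gaussian of width $\asymp h$ for all $t\ge0$. We cut it off smoothly to $|\log\xi|\le\frac12$, at the cost of $O(\eps^\infty)$.

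By \eqref{eq.dt}, the function $g(t,\xi)\,u^\eps(t+\log\xi,x)$ differs from $\mathcal A$ by $O(h)$ at $t=0$. Its residual is
\[
\tfrac12\eps^2e^{-2t}\big(2\,\partial_\xi g\,\partial_\xi u^\eps+g\,\partial_\xi^2u^\eps\big)+O(\eps^\infty),
\]
which has norm at most $C\eps(h+\eps e^{2t})$. So for $t\le T_n+\frac12$ the two functions differ by at most $C(hT_n+\sigma^2)\le C\sigma^2$ in $L^2$.

From now on let $s=\log z-T_n$ and $t\in[T_n,T_n+\frac12]$. Let $\psi_r=\cT_tw$, which equals $\psi^\eps$ on the ball of radius $r$ around $a(t)$. Using \eqref{eq.1d}, we have found a function $\Psi=\Gamma(t,z)U(s,x)$, with $|\Gamma|=e^{-t/2}|g|$, such that
\begin{equation}\label{eq.2d}
\|\psi_r-\Psi\|\le C\sigma^2,\qquad\|\eps\partial_x(\psi_r-\Psi)\|\le C_\delta\,\sigma^{3-\delta}\quad\text{for every }\delta>0 .
\end{equation}
The second bound follows from the first by interpolation. Indeed, $(\eps\partial_x)^m\psi_r$ and $(\eps\partial_x)^m\Psi$ are $O(\sigma^m)$ for every $m$, by \eqref{eq.mom} and the definition of $U$.

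\smallskip
\emph{Step 4. The fringes.} Let $j=\eps\Im(\bar U\partial_xU)$. The phase of $U$ has third derivative $2$ in $p$. So van der Corput's lemma \cite[Ch.~VIII, \S1.2]{Stein} gives, for all $s$ and $x$,
\begin{equation}\label{eq.vdc}
|U|^2\le C\eps^{-1/3}\sigma^{-1},\qquad|j|\le C\eps^{-1/3}.
\end{equation}

Behind the caustic $x=s^2/4$ we write $x=s^2/4-\mu^2$ and consider the region
\begin{equation}\label{eq.region}
|s|\le\sigma,\qquad\sigma/4\le\mu\le\sigma/2 .
\end{equation}
There are two stationary points, $p=s/2\pm\mu$. Put
\[
\beta_\pm=\beta(s/2\pm\mu)\asymp\sigma^{-1/2},\qquad\vartheta=\frac{2\mu^3}{3\eps}-\frac\pi4,\qquad\Phi=\frac{xs}2-\frac{s^3}{12}.
\]
Substitute $p=s/2+\sigma p'$. Stationary phase with the large parameter $\sigma^3/\eps$ gives, uniformly in \eqref{eq.region},
\begin{align}
e^{-i\Phi/\eps}\,U&=(2\mu)^{-1/2}\big(\beta_+e^{-i\vartheta}+\beta_-e^{i\vartheta}\big)+O(\eps/\sigma^4),\label{eq.U}\\
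e^{-i\Phi/\eps}\big(-i\eps\partial_x-\tfrac s2\big)U&=(\mu/2)^{1/2}\big(\beta_+e^{-i\vartheta}-\beta_-e^{i\vartheta}\big)+O(\eps/\sigma^3).\notag
\end{align}
So the current relative to the moving fringes is
\begin{equation}\label{eq.J}
J:=j-\tfrac s2|U|^2=\tfrac12(\beta_+^2-\beta_-^2)+O(\eps/\sigma^4).
\end{equation}

\smallskip
\emph{Step 5. An almost conserved quantity.} We work on the event $G^\eps$ and write $X^\eps=(X_1,X_2)$. Along a trajectory put $s(t)=\log X_2(t)-T_n$ and define $\mu(t)$ by $X_1=s^2/4-\mu^2$. We have $\dot s-1=(\dot X_2-X_2)/X_2$ and $X_2\asymp e^t$. So \eqref{eq.pos}, \eqref{eq.equiv} and \eqref{eq.mom} give
\[
\EE\max_{T_n\le t\le T_n+1/2}|s(t)-(t-T_n)|\le Ch,\qquad\EE|\dot s(t)-1|\le Ch .
\]
Let $F(s,x)=\int_{-\infty}^x|U(s,x')|^2dx'$, so that $\partial_sF=-j$. Put
\begin{equation}\label{eq.e}
e(t):=\frac d{dt}F(s(t),X_1(t))=|U|^2\dot X_1-j\,\dot s=-|U|^2\frac{d(\mu^2)}{dt}-J\,\dot s .
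\end{equation}
By \eqref{eq.equiv},
\[
\EE|e(t)|\le\big\|\,|U|^2\,\eps\Im(\bar\psi_r\partial_x\psi_r)-j\,|\psi_r|^2\big\|_{L^1}+\|j\|_\infty\,\EE|\dot s-1| .
\]
The function under the $L^1$ norm vanishes if $\psi_r$ is replaced by $\Psi$. Hence \eqref{eq.2d} and \eqref{eq.vdc} give $\EE|e(t)|\le C\eps^{-1/3}(\sigma^{2-\delta}+h)$. For small $\delta$ this is bounded by a positive power of $\eps$, by \eqref{eq.scales}.

Now consider a time window $[t_0,t_0+\ell]\subset[T_n,T_n+\sigma/2]$ with $\ell\gtrsim c\sigma^2$, and put $\cE=|e|+|\dot s-1|$. By Markov's inequality, with probability tending to one,
\begin{equation}\label{eq.good}
s(t)=t-T_n+o(\ell)\ \text{ throughout the window},\qquad\int_{t_0}^{t_0+\ell}\cE\,dt=o(c\ell).
\end{equation}
By \eqref{eq.U}, $|U|^2\gtrsim\sigma^{-2}\cos^2\vartheta-o(\sigma^{-2})$ in the region \eqref{eq.region}. Together with \eqref{eq.2d} this shows that $\mu(t_0)\in[0.3\sigma,0.4\sigma]$ with probability bounded below. We call a trajectory \emph{good} if it has this property and satisfies \eqref{eq.good}. For large $n$ the good trajectories have probability at least $2\gamma_0$, for some $\gamma_0>0$.

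\smallskip
\emph{Step 6. Proof of (ii) and (iii).} Take $t_0=T_n$. Let $\ell=\sigma/2$ if $b=b_1$, and $\ell=c\sigma^2/4$ if $b=b_0$. In the part of \eqref{eq.region} where $|s|\le2\ell$, the definition of $\beta$ gives
\[
\log\frac{\beta_+}{\beta_-}=2\mu\,(c+o(c))\quad(b=b_1),\qquad
\log\frac{\beta_+}{\beta_-}=2\mu\Big(c-\frac{s+2c\mu^2}{2\sigma^2}+o(c)\Big)\quad(b=b_0).
\]
In both cases $\log(\beta_+/\beta_-)\asymp c\sigma$. By \eqref{eq.J} and \eqref{eq.scales}, $J\asymp c$.

The function $\tilde F(s,\mu)=F(s,s^2/4-\mu^2)$ satisfies $\partial_s\tilde F=-J$ and $|\partial_\mu\tilde F|=2\mu|U|^2\lesssim1/\sigma$. Along a good trajectory $\tilde F$ changes by $o(c\ell)$, while $s$ increases by $\ell+o(\ell)$. So either $\mu$ leaves $[\sigma/4,\sigma/2]$, or it changes by an amount $\gtrsim c\ell\sigma$. In both cases $\mu$ sweeps out a subinterval of $[\sigma/4,\sigma/2]$ of length $\gtrsim c\ell\sigma$. Over this subinterval $\vartheta$ changes by an amount $\gtrsim c\ell\sigma^3/\eps$. For $b_1$ this is of order $c\sigma^4/\eps$, which tends to infinity since $\tau>\frac14$. For $b_0$ it is of order $c^2\sigma^5/\eps$, which tends to infinity if $\tau>\frac3{10}$.

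Call a point of \eqref{eq.region} \emph{dark} if $|s|\le2\ell$ and $|\cos\vartheta|\le c\sigma$. A fraction $\asymp c\sigma$ of the swept interval is dark. Hence, along a good trajectory,
\begin{equation}\label{eq.dark}
\int_{\{\text{dark times}\}}\Big|\frac{d(\mu^2)}{dt}\Big|\,dt\gtrsim c\sigma\cdot c\ell\sigma\cdot\sigma=c^2\sigma^3\ell .
\end{equation}
On the other hand, \eqref{eq.U} shows that $|U|\lesssim c$ at dark points. For each $s$ the dark points have Lebesgue measure $\lesssim c\sigma^3$ in $x$. By \eqref{eq.2d}, the probability of being at a dark point at a given time is $\lesssim c^3\sigma^3+\sigma^4\lesssim c^3\sigma^3$. By Markov's inequality, outside an event of probability $\gamma_0$ the total dark time in the window is $\lesssim c^3\sigma^3\ell$.

Comparing with \eqref{eq.dark}, we see that with probability at least $\gamma_0$ there is a time at which $|d(\mu^2)/dt|\gtrsim1/c=n$. Now $d(\mu^2)/dt=s\dot s/2-\dot X_1$, and $\eta_1=0$, $|s|\le\sigma$, $|\dot s|\le C(1+|\dot X_2-\eta_2|)$. So $|\dot X^\eps-\eta|\gtrsim n$ at that time.

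\smallskip
\emph{Step 7. Proof of (i).} Let $b=b_0$, $t_0=T_n+\sigma/4$ and $\ell=\delta_0\sigma$, with a small constant $\delta_0$. In the part of \eqref{eq.region} where $s\ge\sigma/8$ we have $\log(\beta_-/\beta_+)=s\mu/\sigma^2+o(1)\asymp1$. By \eqref{eq.U} and \eqref{eq.J}, $|U|^2\asymp\sigma^{-2}$ there, and
\[
\mathfrak v:=-\frac J{|U|^2}=\frac{\mu\,(\beta_-^2-\beta_+^2)}{\beta_+^2+\beta_-^2+2\beta_+\beta_-\cos2\vartheta}\,(1+o(1))\asymp\sigma .
\]
As long as the trajectory is in this region, \eqref{eq.e} gives
\begin{equation}\label{eq.mu}
\frac{d(\mu^2)}{dt}=\mathfrak v+O(\sigma\cE),\qquad\dot X_1=\frac s2-\mathfrak v+O(\sigma\cE).
\end{equation}
By the first equation and \eqref{eq.good}, a good trajectory stays in the region during the whole window if $\delta_0$ is small.

Divide the window into intervals of length $\ell_1\asymp K_1\eps/\sigma^2$, with a large constant $K_1$. Their number is $\asymp\sigma^3/\eps$, and $\int\cE\,dt=o(\ell_1)$ on at least half of them. Consider one of these. By \eqref{eq.mu},
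\[
\dot\vartheta=\frac\mu\eps\big(\mathfrak v+O(\sigma\cE)\big),\qquad\frac{\mu\mathfrak v}\eps\asymp\frac{\sigma^2}\eps .
\]
If $K_1$ is large, $\vartheta$ increases by more than $2\pi$ on the interval. It therefore spends a time $\gtrsim\ell_1$ in each of the sets $\{\cos2\vartheta\ge\frac12\}$ and $\{\cos2\vartheta\le-\frac12\}$. In each of them we can choose a time at which $\cE=o(1)$. Between these two times $s$ and $\mu$ change by $o(\sigma)$, so $\beta_\pm$ change by factors $1+o(1)$. Hence $\mathfrak v$ changes by an amount $\gtrsim\sigma$, and by \eqref{eq.mu} so does $\dot X_1$. Summing over the intervals and using $a_1\equiv0$, we obtain for every good trajectory
\[
\cN_T\ge\int_{t_0}^{t_0+\ell}|\ddot X_1|\,dt\gtrsim\frac{\sigma^4}\eps\asymp\eps\,e^{4T}.
\]
This proves (i) and completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{BB} M. V. Berry and N. L. Balazs, \emph{Nonspreading wave packets}, Amer. J. Phys. \textbf{47} (1979), 264--267.

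\bibitem{Bohm} D. Bohm, \emph{A suggested interpretation of the quantum theory in terms of ``hidden'' variables. I}, Phys. Rev. \textbf{85} (1952), 166--179.

\bibitem{CR} M. Combescure and D. Robert, \emph{Semiclassical spreading of quantum wave packets and applications near unstable fixed points of the classical flow}, Asymptot. Anal. \textbf{14} (1997), 377--404.

\bibitem{DR} D. D\"urr and S. R\"omer, \emph{On the classical limit of Bohmian mechanics for Hagedorn wave packets}, J. Funct. Anal. \textbf{259} (2010), 2404--2423; arXiv:1003.5159.

\bibitem{FKMS} A. Figalli, C. Klein, P. Markowich and C. Sparber, \emph{WKB analysis of Bohmian dynamics}, Comm. Pure Appl. Math. \textbf{67} (2014), 581--620; arXiv:1202.3134.

\bibitem{Fol} G. B. Folland, \emph{Harmonic analysis in phase space}, Princeton University Press, 1989.

\bibitem{Hag} G. A. Hagedorn, \emph{Raising and lowering operators for semiclassical wave packets}, Ann. Physics \textbf{269} (1998), 77--104.

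\bibitem{HJ} G. A. Hagedorn and A. Joye, \emph{Exponentially accurate semiclassical dynamics: propagation, localization, Ehrenfest times, scattering, and more general states}, Ann. Henri Poincar\'e \textbf{1} (2000), 837--883.

\bibitem{Hor} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, 1990.

\bibitem{Kato} T. Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. \textbf{13} (1972), 135--148.

\bibitem{MPS} P. Markowich, T. Paul and C. Sparber, \emph{On the dynamics of Bohmian measures}, Arch. Ration. Mech. Anal. \textbf{205} (2012), 1031--1054; arXiv:1011.5361.

\bibitem{Roe} S. R\"omer, \emph{The classical limit of Bohmian mechanics: semiclassical wave packets and an application to many particle scattering theory}, Dissertation, LMU M\"unchen, 2010.

\bibitem{SVT} R. Schubert, R. O. Vallejos and F. Toscano, \emph{How do wave packets spread? Time evolution on Ehrenfest time scales}, J. Phys. A \textbf{45} (2012), 215307; arXiv:1112.4056.

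\bibitem{Stein} E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{TT} S. Teufel and R. Tumulka, \emph{Simple proof for global existence of Bohmian trajectories}, Comm. Math. Phys. \textbf{258} (2005), 349--365; arXiv:math-ph/0406030.

\end{thebibliography}

\end{document}
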